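\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\qtr}{qtr}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Negligible Characters]{Negligible Characters and the Modularity of Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

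\begin{abstract}
We give a short proof of Sawin's theorem on quantum groups at roots of
unity. For every simple Lie algebra and every root of unity with
nonempty Weyl alcove, the tilting modules have a semisimple ribbon
quotient whose simple objects are indexed by the alcove. The quotient
is modular at every integer level. At fractional levels we determine
when it is modular and when it has a modular or spin modular quotient,
correcting the original list in type $B$. The proof takes place in the
ring of characters. Its main step is that the Weyl characters on a
sphere centered on a wall add up to a negligible virtual character. It
needs no Harish-Chandra theorem, translation functors or modularity
criterion, and it gives the quantum Racah formula along the way.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The three-manifold invariants that Witten \cite{Wi89} obtained from
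Chern--Simons theory were constructed rigorously for $\mathrm{SU}(2)$
by Reshetikhin and Turaev \cite{RT91}. To do the same for another
group one must extract a modular category from its quantum group at a
root of unity. Andersen \cite{An92} and Andersen and Paradowski
\cite{AP95} showed how to find the category: take the tilting modules
and discard the negligible ones. Sawin \cite{Sa06} carried this out
for the whole weight lattice and for roots of unity of even and odd
order alike. His main theorem says that the result is a semisimple
ribbon category indexed by the Weyl alcove, that it is modular at all
integer levels, and which fractional levels give a modular category or
one with a modular or spin modular quotient. We use his normalization.
Thus $q$ has order $l$, the ratio of the squared lengths of long and
short roots is $D$, and the integer levels are those with $2D\mid l$.

The hard part is to show that every indecomposable tilting module
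outside the alcove is negligible. The proofs known to us start from a
linkage principle, obtained either cohomologically \cite{An03} or from
a quantum Harish-Chandra theorem \cite{Sa06}. They then realize each
such module as a summand of a tensor product, one of whose factors has
its highest weight on a lower wall. This requires translation functors
\cite{An92,AP95} or a direct comparison of the highest weights in the
product \cite{Sa06}. Modularity is proved afterwards, by a finite
Fourier transform at integer levels \cite{Ki96,BK01} or by
Brugui\`eres' criterion in general \cite{Sa06}. See \cite{AS14} for a
summary of the first stage and \cite{OU26} for a recent use of this
theory.

Here no summand is ever located. We count them instead. The ring of
characters, modulo the ideal spanned by the negligible tilting
characters, has one basis element for each surviving module. A Weyl
character on a wall vanishes in this quotient. Multiplying it by the
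sum of all $e^\nu$ with $\nu$ of a given length shows that the Weyl
characters on any sphere around it add up to zero. The same holds for
each orbit of the affine Weyl group separately. If the center lies on
only one wall, the smallest sphere meeting a regular orbit meets it in
two points, and these are mirror images. So the quotient is spanned by
the alcove, and there is no room for any other survivor. The rows of
the $S$-matrix are multiples of homomorphisms defined on this ring.
Hence modularity asks only that these homomorphisms be distinct, which
comes down to the equality of two lattices.

Most of the ingredients are borrowed. The central operators of
Section~\ref{s:hopf} are Drinfeld's \cite{Dr90}, and the idea of
combining them with the grading by weights modulo roots is Sawin's. So
is the use of isometries of the alcove to describe transparent
objects; see also \cite{LT03}. Lemmas~\ref{l:distance}
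and~\ref{l:wall} are the geometry behind Jantzen's translation
principle \cite[II.6--7]{Ja03}, which was applied to fusion in
\cite{GM92,An92}. Our two-term relation is the character of a wall
crossing, and Ostrik \cite{Os97} studied tensor ideals through the
action of wall crossings on the Grothendieck group. What we add is the
argument by spheres and counting, which lets the whole theorem be
proved with virtual characters.

Section~\ref{s:qg} lists what we quote about quantum groups, namely
the ribbon structure and the general theory of tilting modules. None
of it depends on the order of $q$. Section~\ref{s:walls} contains three
elementary lemmas on the weight lattice, and Section~\ref{s:hopf}
computes one eigenvalue and deduces the little linkage we need.
Section~\ref{s:neg} gives the argument sketched above.
Section~\ref{s:quot} reads off the semisimple quotient and the Racah
formula. Section~\ref{s:mod} settles modularity and the fractional
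levels.

No result of \cite{Sa06} is assumed, and we depart from its arXiv
version at two points. For $E_8$ at level zero the weight on the
affine wall that is needed there does not exist, and we supply a short
substitute. Also, the list of exceptional levels needs a correction in
type $B$ (Remark~\ref{r:B}).

The table gives $D$, the Coxeter number $h$, the dual Coxeter number
$\check h$, and the values that the fundamental weights take on the
coroots of the highest root $\theta$ and the highest short root $\phi$
\cite{Hu72}. In it $B_2$ should be read as $C_2$.

\begin{center}\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
 & $A_n$ & $B_n$ & $C_n$ & $D_n$ & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $G_2$\\
\hline
$D$ & $1$ & $2$ & $2$ & $1$ & $1$ & $1$ & $1$ & $2$ & $3$\\
\hline
$h$ & $n+1$ & $2n$ & $2n$ & $2n-2$ & $12$ & $18$ & $30$ & $12$ & $6$\\
\hline
$\check h$ & $n+1$ & $2n-1$ & $n+1$ & $2n-2$ & $12$ & $18$ & $30$ & $9$ & $4$\\
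\hline
$\ip{\lambda_i,\check\theta}$ & 1 & 1, 2 & 1 & 1, 2 & 1--3 & 1--4 & 2--6 & 1--3 & 1, 2\\
\hline
$\ip{\lambda_i,\check\phi}$ & 1 & 1, 2 & 1, 2 & 1, 2 & 1--3 & 1--4 & 2--6 & 2--4 & 2, 3\\
\hline
\end{tabular}
\end{center}

\section{Quantum Groups and Tilting Modules}\label{s:qg}

Let $\lieg$ be a complex simple Lie algebra with roots $\Phi$ and Weyl
group $\Weyl$. Number the simple roots $\alpha_1,\dots,\alpha_n$ and the
fundamental weights $\lambda_1,\dots,\lambda_n$ as in \cite{Hu72}, and
put $\rho=\sum\lambda_i$. Write $\Lambda$ for the weight lattice,
$\Lambda_r$ for the root lattice and $\Lambda^+$ for the dominant
weights. Scale the inner product so that short roots have
$|\alpha|^2=2$. Put $d_\alpha=|\alpha|^2/2\in\{1,D\}$ and
$\check\alpha=\alpha/d_\alpha$. The coroots $\check\alpha$ span the
lattice $\check\Lambda_r$ dual to $\Lambda$.

Let $L$ be the least positive integer with
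$L\ip{\Lambda,\Lambda}\subset\ZZ$. Fix a primitive $lL$th root of unity
$s$, put $q=s^L$, and read $q^a$ as $s^{La}$ for $a\in\frac1L\ZZ$. The
ground field $\Bbbk$ is any field between $\QQ(s)$ and $\CC$. A
\emph{module} is a finite-dimensional module, graded by its weights in
$\Lambda$, for Lusztig's divided power quantum group at $q$. We quote
four standard facts.

\begin{enumerate}
\item[(a)] For $\lambda\in\Lambda^+$ the \emph{Weyl module} $W^\lambda$
is generated by a vector of weight $\lambda$ killed by all $E_i^{(r)}$,
$r>0$. Its character is given by Weyl's formula \cite{Lu93,CP94}.

\item[(b)] Modules form a ribbon category (\cite[Ch.~32]{Lu93},
\cite{CP94}; see also \cite[\S2.2]{OU26}). The braiding is an operator
$R$ followed by the flip. For vectors $v,v'$ of weights $\lambda,\nu$,
\[
R(v\otimes v')=q^{\ip{\lambda,\nu}}\,v\otimes v'+\sum Ev\otimes Fv',
\]
where each $E$ is a multiple of a nonempty product of the $E_i^{(r)}$
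and each $F$ is a nonempty product of the $F_i^{(r)}$, $r>0$. The trace
is $\qtr_V(f)=\tr(q^{2\rho}f)$, where $q^{2\rho}$ acts in weight $\nu$
by $q^{2\ip{\rho,\nu}}$. The twist of $W^\lambda$ is
$q^{|\lambda+\rho|^2-|\rho|^2}$.

\item[(c)] A module is \emph{tilting} if it and its dual have
filtrations by Weyl modules. Tensor products of tilting modules are
tilting (\cite[27.3]{Lu93}, \cite{Pa94,Ka98}).

\item[(d)] The tilting modules are exactly the finite direct sums of
certain indecomposable modules $T_\lambda$, $\lambda\in\Lambda^+$. A
Weyl filtration of $T_\lambda$ has one factor $W^\lambda$, and its other
factors $W^\mu$ have $\mu<\lambda$. This is Ringel's theorem
\cite{Ri91} applied to the generalized $q$-Schur algebras, which are
quasihereditary over any field and for any $q$
\cite[Theorem~5.4]{Do03}.
\end{enumerate}

The endomorphism ring of $T_\lambda$ is local and acts on the line of
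weight $\lambda$. So every endomorphism of $T_\lambda$ is a scalar plus
a nilpotent. A nilpotent endomorphism commutes with $q^{2\rho}$ and
therefore has quantum trace zero.

Let $\X=\ZZ[\Lambda]^{\Weyl}$ be the ring of characters. For
$x\in\Lambda$ put
\[
A_x=\sum_{w\in\Weyl}(-1)^we^{wx},\qquad \chi(x)=A_x/A_\rho\in\X .
\]
Then $\chi(wx)=(-1)^w\chi(x)$ and $\ch W^\lambda=\chi(\lambda+\rho)$.
The shift by $\rho$ is built into this notation, so all group actions
below are unshifted. The $\ch W^\lambda$ form a basis of $\X$, and by
(d) so do the $\ch T_\lambda$. If $f=\sum c_\nu e^\nu$ lies in $\X$, the
invariance of the $c_\nu$ gives Brauer's formula
\begin{equation}\label{e:brauer}
f\,\chi(x)=\sum_\nu c_\nu\,\chi(x+\nu).
\end{equation}

\section{Walls and the Affine Weyl Group}\label{s:walls}

Let $l'$ be the order of $q^2$ and $l_\alpha$ the order of
$q^{2d_\alpha}$. The \emph{walls} are the hyperplanes
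$\ip{x,\check\alpha}=kl_\alpha$, for $\alpha\in\Phi$ and $k\in\ZZ$. Thus
a weight $x$ lies on a wall exactly when $q^{2\ip{x,\alpha}}=1$ for some
root $\alpha$. There are two cases, in which we define a lattice $M$ and
a root $\theta_0$ as follows:
\[
\begin{array}{llll}
D\mid l': & l_\alpha=l'/d_\alpha, & M=l'\check\Lambda_r, & \theta_0=\theta;\\[2pt]
D\nmid l': & l_\alpha=l', & M=l'\Lambda_r, & \theta_0=\phi.
\end{array}
\]
In both, $M$ has the basis $l_{\alpha_i}\alpha_i$. The reflections in
the walls generate $\Weyl_l=\Weyl\ltimes M$, which is a rescaled affine
Weyl group of $\Phi$ or of its dual.

We recall its basic geometry \cite[Ch.~4]{Hu90}. The group acts simply
transitively on the components of the complement of the walls, one of
which is the open simplex
\[
C=\{x:\ \ip{x,\check\alpha_i}>0\text{ for all }i,\quad
\ip{x,\check\theta_0}<l_{\theta_0}\}.
\]
It is generated by the reflections $\sigma_1,\dots,\sigma_n,\sigma_0$ in
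the faces of $C$, taken in this order. The length $\ell(\tau)$ counts
the walls between $C$ and $\tau C$, and the wall of $\sigma_j$ is one of
them when $\ell(\sigma_j\tau)<\ell(\tau)$.

The \emph{Weyl alcove} is
$\Lambda^l=\{\lambda\in\Lambda:\lambda+\rho\in C\}$. \emph{We assume
throughout that it is nonempty}, that is, $\rho\in C$. This means
$l'\ge D\check h$ if $D\mid l'$. Otherwise it means $l'>h$, since $D$
always divides $h$. These are the hypotheses of \cite{Sa06}.

\begin{lemma}\label{l:distance}
Let $y\in C$, $x\in\overline C$ and $\tau\in\Weyl_l$. If
$\ell(\sigma_j\tau)<\ell(\tau)$, then
$|\sigma_j\tau y-x|\le|\tau y-x|$, with equality only if $\sigma_jx=x$.
Hence $|\tau y-x|=|y-x|$ if and only if $\tau$ is a product of
generators that fix $x$.
\end{lemma}

\begin{proof}
The point $\tau y$ lies strictly on one side of the wall of $\sigma_j$,
and $x$ lies on the wall or on the other side. This gives the first
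claim. For the second, remove the letters of a reduced word for $\tau$
one at a time from the left.
\end{proof}

\begin{lemma}\label{l:wall}
For each $j$ there is a weight $x_j\in\overline C$ fixed by $\sigma_j$
and by no other generator, unless $j=0$, $\lieg=E_8$ and $l'=30$.
\end{lemma}

\begin{proof}
For $j\ne0$ take $x_j=\rho-\lambda_j$. For $j=0$ put
$a_i=\ip{\lambda_i,\check\theta_0}$ and
$k=l_{\theta_0}-\ip{\rho,\check\theta_0}\ge1$. If $k=\sum b_ia_i$ with
integers $b_i\ge0$, we can take $x_0=\rho+\sum b_i\lambda_i$. By the
table in the introduction some $a_i$ equals $1$, except for $E_8$, and
for $F_4$ and $G_2$ with $D\nmid l'$. In these cases $2$ and $3$ occur
among the $a_i$, so only $k=1$, that is $l'=h$, is missed. For $F_4$ and
$G_2$ this contradicts $D\nmid l'$.
\end{proof}

For $x\in\Lambda$ let $\ev_x\colon\ZZ[\Lambda]\to\Bbbk$ be the ring
homomorphism $e^\nu\mapsto q^{2\ip{x,\nu}}$. The quantum dimension of a
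module $V$ is $\ev_\rho(\ch V)$, so we also write $\qdim$ for $\ev_\rho$
on $\X$. Put
\[
M^\dagger=\{m\in\Lambda: q^{2\ip{m,\nu}}=1\text{ for all }\nu\in\Lambda\}
=\Lambda\cap\tfrac l2\check\Lambda_r .
\]

\begin{lemma}\label{l:ev}
Let $x,y\in\Lambda$.
\begin{enumerate}
\item[(a)] $\ev_x$ and $\ev_y$ agree on $\X$ if and only if
$y\in\Weyl x+M^\dagger$.
\item[(b)] $M^\dagger\cap\Lambda_r=M$.
\item[(c)] $\qdim\chi(x)=\ev_x(A_\rho)/\ev_\rho(A_\rho)$, and this is
zero if and only if $x$ lies on a wall.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sums $\sum_we^{w\nu}$ span $\X\otimes\QQ$, and $\ev_x$ sends
such a sum to $\sum_wq^{2\ip{wx,\nu}}$. As a function of $\nu$ this is a
sum of characters of the group $\Lambda$. Distinct characters are
linearly independent, and two weights give the same character exactly
when they differ by an element of $M^\dagger$.

(b) For $m=\sum b_i\alpha_i$ we have
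$q^{2\ip{m,\lambda_i}}=q^{2d_{\alpha_i}b_i}$, which is $1$ exactly when
$l_{\alpha_i}$ divides $b_i$.

(c) By symmetry and Weyl's denominator formula,
\[
\ev_\rho(A_x)=\ev_x(A_\rho)=
\prod_{\alpha>0}\bigl(q^{\ip{x,\alpha}}-q^{-\ip{x,\alpha}}\bigr).
\]
This vanishes exactly on the walls, and $\rho$ is not on a wall.
\end{proof}

\section{The Hopf Link and Linkage}\label{s:hopf}

Given a module $V$, let
\[
z_V=(\id_X\otimes\qtr_V)(R_{21}R)\colon X\to X
\]
be the partial trace of the double braiding on $X\otimes V$. It is the
invariant of a strand labeled $X$ encircled by a loop labeled $V$. As in
any ribbon category, it is an endomorphism of $X$ that is natural in
$X$.

\begin{lemma}\label{l:hopf}
On $W^\lambda$ the operator $z_V$ is the scalar
$\ev_{\lambda+\rho}(\ch V)$.
\end{lemma}

\begin{proof}
Let $v$ be the highest weight vector and let $v'\in V$ have weight
$\nu$. Every $E$ kills $v$, so
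$R(v\otimes v')=q^{\ip{\lambda,\nu}}v\otimes v'$. Applying $R_{21}$
gives $q^{2\ip{\lambda,\nu}}v\otimes v'$ plus terms that raise the
weight of $v'$. Those terms contribute nothing to the trace over $V$.
Hence
\[
z_Vv=\sum_\nu\dim V(\nu)\,q^{2\ip{\lambda+\rho,\nu}}\,v,
\]
where $V(\nu)$ is the weight space. Since $v$ generates $W^\lambda$, the
lemma follows.
\end{proof}

\begin{proposition}\label{p:link}
If $W^\mu$ is a factor in a Weyl filtration of $T_\lambda$, then
$\mu+\rho\in\Weyl_l(\lambda+\rho)$. If $\lambda\in\Lambda^l$, then
$T_\lambda=W^\lambda$.
\end{proposition}

\begin{proof}
Each $z_V$ has a single eigenvalue on $T_\lambda$, and by naturality it
acts on every factor by that eigenvalue. So $\ev_{\mu+\rho}$ and
$\ev_{\lambda+\rho}$ agree on $\X$, and $\mu+\rho=w(\lambda+\rho)+m$
with $w\in\Weyl$ and $m\in M^\dagger$. Since $\lambda-\mu\in\Lambda_r$
and $\Weyl$ acts trivially on $\Lambda/\Lambda_r$, we have
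$m\in M^\dagger\cap\Lambda_r=M$.

Suppose $\lambda\in\Lambda^l$. As $\mu\le\lambda$ and $\theta_0$ is
dominant, $\ip{\mu,\check\theta_0}\le\ip{\lambda,\check\theta_0}$. Thus
$\mu+\rho\in C$, which forces $\mu=\lambda$.
\end{proof}

\section{Negligible Characters and the Weyl Alcove}\label{s:neg}

A module is \emph{negligible} if all its endomorphisms have quantum
trace zero. By the description of its endomorphisms in
Section~\ref{s:qg}, $T_\lambda$ is negligible exactly when
$\qdim T_\lambda=0$.

\begin{theorem}\label{t:neg}
The module $T_\lambda$ is negligible if and only if
$\lambda\notin\Lambda^l$.
\end{theorem}

Let $\N\subset\X$ be the span of the characters of the negligible
$T_\lambda$. Put $\F=\X/\N$ and write $[x]$ for the class of $\chi(x)$.
By construction, the classes of the nonnegligible $T_\lambda$ form a
basis of $\F$. For an orbit $O$ of $\Weyl_l$ in $\Lambda$, let $\F_O$ be
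the span of the $[x]$ with $x\in O$.

\begin{lemma}\label{l:ideal}
The subgroup $\N$ is an ideal, and $\F=\bigoplus_O\F_O$. If $x$ lies on
a wall, then $[x]=0$.
\end{lemma}

\begin{proof}
Let $T_\lambda$ be negligible and $V$ tilting. An endomorphism of
$T_\lambda\otimes V$ has the same quantum trace as its partial trace
over $V$, namely zero. Applied to projections, this shows that every
indecomposable summand has quantum dimension zero. So
$\ch T_\lambda\cdot\ch V\in\N$, and the $\ch V$ span $\X$.

Let $\X_O$ be the span of the $\chi(x)$ with $x\in O$. The
$\ch W^\lambda$ with $\lambda+\rho\in O$ are a basis of it, so
$\X=\bigoplus\X_O$. By Proposition~\ref{p:link} and triangularity, the
$\ch T_\lambda$ with $\lambda+\rho\in O$ are another basis of $\X_O$.
Hence the decomposition passes to $\F$. If $O$ meets a wall, all its
points lie on walls, and $\qdim$ vanishes on $\X_O$ by
Lemma~\ref{l:ev}(c). Then all these $T_\lambda$ are negligible, so
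$\F_O=0$.
\end{proof}

\begin{proposition}\label{p:mirror}
For all $y\in\Lambda$ and $\tau\in\Weyl_l$ we have
$[\tau y]=(-1)^\tau[y]$.
\end{proposition}

\begin{proof}
Both sides vanish if $y$ is on a wall. So it is enough to prove
\begin{equation}\label{e:mirror}
[\tau y]+[\tau\sigma_jy]=0
\end{equation}
for all $y\in\Lambda\cap C$, $\tau\in\Weyl_l$ and $0\le j\le n$.

Let $p_r\in\X$ be the sum of the $e^\nu$ over all weights of length $r$.
By \eqref{e:brauer}, multiplication by $p_r$ sums over a sphere:
\begin{equation}\label{e:sphere}
p_r\,[x]=\sum_{z\in\Lambda,\ |z-x|=r}[z].
\end{equation}
Take $x=\tau x_j$, with $x_j$ as in Lemma~\ref{l:wall}, and
$r=|y-x_j|$. The left side is zero because $x$ is on a wall. Hence the
component of the right side in $\F_O$, for $O=\Weyl_ly$, is zero. By
Lemma~\ref{l:distance} the points of $O$ at distance $r$ from $x_j$ are
exactly $y$ and $\sigma_jy$. Those at distance $r$ from $x$ are
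therefore $\tau y$ and $\tau\sigma_jy$, and we obtain \eqref{e:mirror}.

There remains the case $j=0$ for $E_8$ with $l'=30$. Here
$\Lambda\cap C=\{\rho\}$, so every weight off the walls is in the orbit
of $\rho$. The points $\sigma_0\rho=\rho+\theta$ and
$\sigma_i\rho=\rho-\alpha_i$ are at distance $\sqrt2$ from $\rho$. By
Lemma~\ref{l:distance}, longer elements move $\rho$ farther. So
\eqref{e:sphere} and the cases $j\ne0$ give
\[
(p_{\sqrt2}+8)\,[\tau\rho]=[\tau\sigma_0\rho]\qquad\text{for all }\tau .
\]
Multiplying $[\tau\sigma_8\rho]=-[\tau\rho]$ by $p_{\sqrt2}+8$, we get
$[\tau\sigma_8\sigma_0\rho]=-[\tau\sigma_0\rho]$ for all $\tau$. The
braid relation $\sigma_0\sigma_8\sigma_0=\sigma_8\sigma_0\sigma_8$ now
yields
\[
[\tau\rho]=-[\tau\sigma_0\sigma_8\sigma_0\rho]
=-[\tau\sigma_8\sigma_0\sigma_8\rho]
=[\tau\sigma_8\sigma_0\rho]=-[\tau\sigma_0\rho]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:neg}]
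For $\lambda\in\Lambda^l$ the module $T_\lambda=W^\lambda$ has nonzero
quantum dimension by Lemma~\ref{l:ev}(c). So its class $[\lambda+\rho]$
belongs to the basis of $\F$ given by the nonnegligible modules. By
Lemma~\ref{l:ideal} and Proposition~\ref{p:mirror} these classes already
span $\F$. The basis therefore has no other members.
\end{proof}

\section{The Semisimple Quotient and the Racah Formula}\label{s:quot}

A morphism $f\colon X\to Y$ is \emph{negligible} if $\qtr(gf)=0$ for all
$g\colon Y\to X$. In any ribbon category such morphisms form a tensor
ideal, by cyclicity of the trace and by taking partial traces
\cite[XI.4]{Tu94}. Let $\Cat$ be the quotient of the category of tilting
modules by this ideal. It is a ribbon category. The quotient functor is
a full ribbon functor, and it preserves the invariants of labeled ribbon
graphs.

\begin{theorem}\label{t:quot}
The category $\Cat$ is semisimple. Its simple objects are the pairwise
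nonisomorphic $W^\lambda$, $\lambda\in\Lambda^l$, and its Grothendieck
ring is $\F$.
\end{theorem}

\begin{proof}
If $f\colon T_\lambda\to T_\mu$ is not an isomorphism, then no $gf$ is
invertible, since $T_\mu$ is indecomposable. So every $gf$ is nilpotent
and $f$ is negligible. The identity of $T_\lambda$ is negligible exactly
when $T_\lambda$ is. By Theorem~\ref{t:neg},
$\Hom_\Cat(T_\lambda,T_\mu)$ is therefore $\Bbbk$ if
$\lambda=\mu\in\Lambda^l$ and zero otherwise. Every object is a direct
sum of $T_\lambda$'s, and the theorem follows.
\end{proof}

\begin{corollary}[Quantum Racah Formula]
For $\lambda,\gamma,\mu\in\Lambda^l$, the multiplicity of $W^\mu$ in
$W^\lambda\otimes W^\gamma$ in $\Cat$ is
\[
\sum_{\tau\in\Weyl_l}(-1)^\tau
\dim W^\lambda\bigl(\tau(\mu+\rho)-\rho-\gamma\bigr).
\]
\end{corollary}

\begin{proof}
By \eqref{e:brauer} the class of the product is
$\sum_\nu\dim W^\lambda(\nu)\,[\gamma+\rho+\nu]$. Apply
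Proposition~\ref{p:mirror}.
\end{proof}

\section{Transparent Objects and Modularity}\label{s:mod}

For $\lambda,\mu\in\Lambda^l$ let $S_{\lambda\mu}$ be the quantum trace
of the double braiding on $W^\lambda\otimes W^\mu$. The category is
\emph{modular} if the matrix $S$ is invertible. An object is
\emph{transparent} if its double braiding with every object is the
identity.

If $m\in M^\dagger$, then $\ip{m,\check\alpha}\in l_\alpha\ZZ$ for every
root, so translation by $m$ permutes the walls. Hence there is a unique
$\tau_m\in\Weyl_l$ such that the isometry
\[
\iota_m(x)=\tau_m(x+m)
\]
preserves $C$. The weight $\iota_m\rho$ depends only on $m$ modulo $M$.
It lies in $\Weyl\rho+M^\dagger$ and is congruent to $\rho+m$ modulo
$\Lambda_r$.

\begin{theorem}\label{t:mod}
The category $\Cat$ is modular if and only if $M^\dagger=M$. In
particular it is modular whenever $2D$ divides $l$.
\end{theorem}

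\begin{proof}
Let $\lambda\in\Lambda^l$. By Lemma~\ref{l:hopf} the double braiding on
$W^\lambda\otimes V$ has trace
\begin{equation}\label{e:S}
\qdim(W^\lambda)\,\ev_{\lambda+\rho}(\ch V).
\end{equation}
This trace is zero if $V$ is negligible, so $\ev_{\lambda+\rho}$ descends
to a ring homomorphism $\F\to\Bbbk$. Up to a nonzero factor, row
$\lambda$ of $S$ lists the values of this homomorphism on a basis of
$\F$. Distinct ring homomorphisms to a field are linearly independent.
So $S$ is invertible exactly when the $\ev_x$, $x\in\Lambda\cap C$, are
distinct on $\X$.

If $M^\dagger=M$ they are distinct by Lemma~\ref{l:ev}(a), since no two
points of $C$ are conjugate under $\Weyl_l$. If
$m\in M^\dagger\setminus M$, then $m\notin\Lambda_r$ by
Lemma~\ref{l:ev}(b). So $\rho$ and $\iota_m\rho$ are different points
giving the same homomorphism. Finally, if $2D\mid l$ then
$\frac l2\check\Lambda_r=l'\check\Lambda_r=M$.
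\end{proof}

\begin{proposition}\label{p:transparent}
The transparent simple objects of $\Cat$ are the
$J_m=W^{\iota_m\rho-\rho}$, $m\in M^\dagger$. Under tensor product they
form a group isomorphic to $M^\dagger/M$. The twist of $J_m$ is
$q^{|m|^2}$, and
\[
\qdim J_m=(-1)^{\sum_{\alpha>0}\ip{m,\check\alpha}/l_\alpha}.
\]
\end{proposition}

\begin{proof}
If $W^\lambda$ is transparent, \eqref{e:S} shows that
$\ev_{\lambda+\rho}=\ev_\rho$ on $\X$. So $\lambda+\rho=w(\rho+m)$ for
some $w\in\Weyl$ and $m\in M^\dagger$. This point of $C$ must be
$\iota_m\rho$.

Conversely, let $\iota=\iota_m$. It permutes the walls, so conjugation
by $\iota$ preserves $\Weyl_l$ and its sign character. By
Proposition~\ref{p:mirror}, the additive map of $\F$ defined on the basis
by $[x]\mapsto[\iota x]$ obeys this formula for all $x\in\Lambda$. For
$y\in\Lambda\cap C$ write $\chi(y)=\sum c_\nu e^\nu$, so that
$[y]=\sum c_\nu[\rho+\nu]$. The linear part of $\iota$ lies in $\Weyl$,
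and hence
\[
[\iota y]=\sum c_\nu[\iota(\rho+\nu)]=\sum c_\nu[\iota\rho+\nu]
=[y]\,[\iota\rho].
\]
Thus $J_m\otimes W^\mu$ is simple in $\Cat$ for each $\mu\in\Lambda^l$,
and its double braiding is a scalar. By \eqref{e:S} its trace is
$\qdim J_m\cdot\qdim W^\mu\neq0$, so the scalar is $1$.

The weights of $J_m$ are congruent to $m$ modulo $\Lambda_r$, and by
Lemma~\ref{l:ev}(b) this determines $m$ modulo $M$. It follows that the
$J_m$ are indexed by $M^\dagger/M$, and that the transparent simple
object $J_m\otimes J_{m'}$ is $J_{m+m'}$.

The function $q^{|x|^2}$ on $\Lambda$ is invariant under $\Weyl_l$,
because
\[
|x+l_\alpha\alpha|^2-|x|^2=2d_\alpha l_\alpha(\ip{x,\check\alpha}+l_\alpha).
\]
So the twist of $J_m$ is $q^{|\rho+m|^2-|\rho|^2}=q^{|m|^2}$. Lastly,
$[\iota\rho]=(-1)^{\tau_m}[\rho+m]$, and $\qdim\chi(\rho+m)=1$ by
Lemma~\ref{l:ev}(c). The length of $\tau_m$ is the number of walls
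between $C$ and $C+m$, which is
$\sum_{\alpha>0}|\ip{m,\check\alpha}|/l_\alpha$.
\end{proof}

\begin{proposition}\label{p:table}
The nonzero elements of $M^\dagger/M$ are the classes of the weights
$m=l'\gamma$ with $\gamma$ as in Table~\ref{table}. The quantum dimension
and twist of $J_m$ are as shown there.
\end{proposition}

\begin{table}[ht]
\caption{The nontrivial transparent simple objects. Here
$N(\gamma)=\sum_{\alpha>0}\ip{\gamma,\check\alpha}$.}\label{table}
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c||c|c||c|c|}
\hline
$\lieg$ & $l$ & $\gamma$ & $N(\gamma)$ & $|\gamma|^2$ & $\qdim$ & twist\\
\hline
$A_{2r-1}$ & odd & $\lambda_r$ & $r^2$ & $r/2$ & $(-1)^r$ & $(-1)^r$\\
$B_n$ & odd & $\lambda_n$ & $n(n+1)/2$ & $n/2$ & $(-1)^{n(n+1)/2}$ & $(-1)^n$\\
$C_n$ & odd & $\lambda_1$ & $2n-1$ & $1$ & $-1$ & $1$\\
$D_n$ & odd & $\lambda_1$ & $2n-2$ & $1$ & $1$ & $1$\\
$D_{2r}$ & odd & $\lambda_{2r-1},\lambda_{2r}$ & $r(2r-1)$ & $r/2$ & $(-1)^r$ & $(-1)^r$\\
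$E_7$ & odd & $\lambda_7$ & $27$ & $3/2$ & $-1$ & $-1$\\
\hline
$B_{2r}$ & $2\bmod4$ & $\lambda_{2r}$ & $r(2r+1)$ & $r$ & $(-1)^r$ & $(-1)^r$\\
$C_n$ & $2\bmod4$ & $\lambda_1$ & $2n-1$ & $1$ & $-1$ & $-1$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
The group is trivial if $2D\mid l$. It embeds in $\Lambda/\Lambda_r$, so
it is also trivial for $E_8$, $F_4$ and $G_2$. In the remaining cases
$D\le2$, and either $l$ is odd, or $l\equiv2\bmod4$ and the type is $B$
or $C$. So $l'$ is odd, every $l_\alpha$ equals $l'$, and
$M=l'\Lambda_r$.

Write $\frac l2\check\Lambda_r=l'\Gamma$, where
$\Gamma=\frac12\check\Lambda_r$ for odd $l$ and $\Gamma=\check\Lambda_r$
for even $l$. Since $4\Gamma\subset\Lambda$ and $l'$ is odd,
$\Lambda\cap l'\Gamma=l'(\Lambda\cap\Gamma)$. Thus multiplication by $l'$
identifies $(\Lambda\cap\Gamma)/\Lambda_r$ with $M^\dagger/M$.

For odd $l$ this is the $2$-torsion of $\Lambda/\Lambda_r$. Indeed
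$\check\Lambda_r=\Lambda_r$ if $D=1$, while
$2\Lambda\subset\Lambda_r\subset\check\Lambda_r$ in types $B$ and $C$.
For even $l$ we have $\Lambda=\Lambda_r+\ZZ\gamma$, with
$\gamma=\lambda_n$ in type $B_n$ and $\gamma=\lambda_1$ in type $C_n$.
This $\gamma$ lies in the dual lattice $\check\Lambda_r$ exactly when
$|\gamma|^2$ is an integer. This gives the first three columns.

The next two columns are read from the root systems. By
Proposition~\ref{p:transparent} the dimension is $(-1)^{N(\gamma)}$ and
the twist is $q^{(l')^2|\gamma|^2}$. Because $s$ has order $lL$, the
latter is $(-1)^{2|\gamma|^2}$ for odd $l$ and $(-1)^{|\gamma|^2}$ for
even $l$.
\end{proof}

Now take $\Bbbk=\CC$. To state the result in topological terms we recall
three facts about semisimple ribbon categories with finitely many simple
objects. First, a modular one defines a $(2+1)$-dimensional TQFT
\cite[Ch.~IV]{Tu94}. Second, if all transparent simple objects have twist
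$1$ and positive integer dimension, then Brugui\`eres' quotient by them
exists and is modular \cite{Br00}. The functor to this quotient is ribbon
and \emph{dominant}, meaning that every object of the target is a summand
of an object in its image. Third, the category is called \emph{spin
modular} if its only transparent simple object besides the unit is
invertible, with dimension $1$ and twist $-1$; see \cite{Sa02}.

\begin{theorem}\label{t:main}
If $(\lieg,l)$ does not appear in Table~\ref{table}, then $\Cat$ is
modular and defines a TQFT. If it does appear, then $\Cat$ is not
modular, and exactly one of the following holds.
\begin{enumerate}
\item[(a)] Brugui\`eres' quotient exists and is modular. This happens for
odd $l$ in types $A_n$ with $n\equiv3$, $B_n$ with $n\equiv0$ and $D_n$
with $n\not\equiv2$, and for $l\equiv2$ in type $B_n$ with $n\equiv0$.
\item[(b)] $\Cat$ is itself spin modular. This happens for odd $l$ in
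type $B_n$ with $n\equiv3$.
\item[(c)] $\Cat$ has no dominant ribbon functor to a modular or spin
modular category. This happens for odd $l$ in types $A_n$ with
$n\equiv1$, $B_n$ with $n\equiv1,2$, $C_n$, $D_n$ with $n\equiv2$ and
$E_7$, and for $l\equiv2$ in types $B_n$ with $n\equiv2$ and $C_n$.
\end{enumerate}
All congruences are modulo $4$.
\end{theorem}

\begin{proof}
Modularity is decided by Theorem~\ref{t:mod} and
Proposition~\ref{p:table}. In case (a) all the dimensions and twists in
the table are $1$. In case (b) there is one nontrivial transparent simple
object, with dimension $1$ and twist $-1$. In case (c) there is an
invertible transparent object of dimension $-1$. Its image under a
dominant ribbon functor has the same three properties. A spin modular
category has no such object by definition. A modular category has none,
because its row of $S$ would be proportional to that of the unit.
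\end{proof}

\begin{remark}\label{r:B}
Outside type $B$, the lists in Theorem~\ref{t:main} are those of
\cite{Sa06}. The table in the arXiv version of that paper makes $B_n$
nonmodular for odd $l$ only when $n$ is even, and for $l\equiv2\bmod4$
only when $n$ is odd. This cannot be right as printed, since it treats
$B_2$ and $C_2$ differently. Table~\ref{table} says that for odd $l'$ the
category of type $B_n$ is modular exactly when $q^{l'}=-1$ and $n$ is
odd. That statement was obtained earlier by Rowell \cite[\S4.3]{Ro06}.
\end{remark}

\end{document}
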